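\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Green-Lazarsfeld's Gonality Conjecture in\\ Low Degree for a Generic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
On a generic curve of genus $g$, we find all the line bundles of degree at least $2g+3\sqrt g$ for which the gonality conjecture fails. They are those which become special after subtracting a pencil of minimal degree. The proof uses a stratification of the secant bundles, and the rank-two Petri theorem of \cite{Te}. The answer was previously known from degree about $5g/2$ on, \cite{FK2}, \cite{NP}.
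\end{abstract}

\section{Introduction.}

Consider a smooth complex projective curve $C$ of genus $g\geq2$ and gonality $d$, and a line bundle $L$ of degree at least $2g+1$ on it. Put $V=H^0(C,L)$. The space $K_{p,1}(C,L)$ of linear syzygies is the middle cohomology of
$$
\bigwedge^{p+1}V\rightarrow\bigwedge^pV\otimes V\rightarrow\bigwedge^{p-1}V\otimes H^0(C,2L).
$$
If $L=L_1+L_2$ with $h^0(L_i)=r_i+1\geq2$, then $K_{p,1}(C,L)\neq0$ for $1\leq p\leq r_1+r_2-1$, by the Nonvanishing Theorem \cite[Appendix]{Gr}. Taking for $L_1$ a pencil $A\in W^1_d(C)$, one gets syzygies up to $p=h^0(L)-d-1+h^1(L-A)$. The gonality conjecture \cite[Conjecture 3.7]{GL} asserts that
\begin{equation}\label{gon}
K_{h^0(L)-d,1}(C,L)=0
\end{equation}
when $\deg L$ is large.

For a generic curve, where $d=[\frac{g+3}2]$, this was shown by Aprodu and Voisin \cite{AV} in even genus, and by Aprodu \cite{Ap} in odd genus, from degree $3g$ and $3g+1$ on, respectively. Ein and Lazarsfeld \cite{EL} proved the conjecture for all curves, and Rathmann \cite{Ra} obtained the bound $4g-3$. Farkas and Kemeny \cite{FK2} reached $2g+d-1$ for generic $d$-gonal curves of genus at least $4$. Finally, Niu and Park \cite[Theorem 1.1]{NP} proved (\ref{gon}) on every curve for $\deg L\geq 2g+d$, and listed the exceptions in degrees $2g+d-1$ and $2g+d-2$.

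In each degree $\leq2g+d-2$ there are bundles with $h^1(L-A)\neq0$, and these violate (\ref{gon}). What remains to be decided is whether they are the only ones. On a generic curve, the question concerns about $g/2$ values of the degree. We settle all but $3\sqrt g$ of them:

\begin{thm}\label{main}
Let $C$ be a generic curve of genus $g\geq2$, odd or even, and let $L$ be any line bundle on $C$ with $\deg L\geq 2g+3\sqrt g$. Then
$$
K_{h^0(L)-d,1}(C,L)\neq0\ \Longleftrightarrow\ H^1(C,L-A)\neq0\ \mbox{ for some }A\in W^1_d(C).
$$
There is at most one such $A$, and in all cases $K_{h^0(L)-d+1,1}(C,L)=0$.
\end{thm}

The length of the linear strand is thus known for every line bundle in this range, and (\ref{gon}) fails in degree $m$ exactly on $K_C+W^1_d(C)-C_{2g-2+d-m}$. The best statement one could hope for has $2g+1$ in place of $2g+3\sqrt g$. We do not prove it; see Section 5.

We compute on symmetric products, following \cite{Vo} and \cite{EL}. The idea of exchanging the two factors of a product of such varieties comes from \cite{Ra} and \cite{NP}. Secant loci were related to linear syzygies in \cite{AS}, \cite{FK1}, \cite{FK2}, and the stratification of the secant bundles is due to Bertram \cite{Be}. The difficulty here is that $L$ is arbitrary, so that its secant loci may be much larger than expected. In Section 2 we bound their essential part, by attaching to it rank-two bundles with canonical determinant. Section 3 contains the cohomological Lemmas, and Theorem \ref{main} is deduced in Section 4.

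\bigskip

\noindent
{\em Notation and conventions.}
\\\\
Line bundles on $C$ are written additively, $K=K_C$, and $C_w$ is the $w$-th symmetric product. For a line bundle $Q$, we denote by $\cE_Q$ the bundle on $C_w$ with fibre $H^0(Q|_Z)$ at $Z$. The {\em secant bundle} $\pi:P_w(Q)\to C_w$ parametrizes pairs $(Z,\lambda)$, where $\lambda$ is a non-zero linear form on $H^0(Q|_Z)$, up to scalars. The {\em support} of $\lambda$ is the smallest subdivisor of $Z$ through which it factors. We call $(Z,\lambda)$ a {\em relation} of $Q$ if $\lambda$ has support $Z$ and vanishes on $H^0(Q)$.

Points may take values in algebraically closed extensions of the ground field. The {\em dimension} of a point is the transcendence degree of its field of definition, that is, the dimension of the family of which it is the generic member.

For a complex, $\tp$ denotes the largest degree of a non-zero cohomology group. Fibres of perfect complexes are derived fibres. By Nakayama's lemma, $\cH^q(\cA)$ is supported at points where the fibre of $\cA$ has $\tp\geq q$.

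\section{Secant divisors on a generic curve.}

For $\deg L\geq2g+d$, Theorem \ref{main} follows from \cite{NP}. From now on we write $L=K+\xi$, $e=\deg\xi$, and we suppose $3\sqrt g+2\leq e\leq d+1$, so that $g\geq34$. We fix $n\in\{d-1,d-2\}$, and set
$$
N=h^0(L)=g-1+e,\quad c=N-n,\quad \kappa=c-n\geq3\sqrt g,\quad\beta=\tfrac25\sqrt g .
$$

We need the following properties of a generic curve. By the Brill-Noether theorem, $h^0(Q)h^1(Q)\leq g$ for all line bundles $Q$. Hence
\begin{equation}\label{BN}
h^0(Q)+h^1(Q)\geq3\sqrt g\ \Longrightarrow\ \min\{h^0(Q),h^1(Q)\}\leq\beta .
\end{equation}
By \cite{Te}, if $\cV$ is stable of rank two and determinant $K$, the map $S^2H^0(\cV)\to H^0(S^2\cV)$ is injective. The target has dimension $3g-3$, so
\begin{equation}\label{Petri}
h^0(\cV)<3\sqrt g .
\end{equation}

Next, $C$ is not a non-trivial cover of an irrational curve. Finally, let $f:C\to Y$ be a non-constant map of bounded degree to a fixed projective manifold. Stratifying the space of pairs $(C,f)$, we may suppose that $f$ follows all deformations of $C$. Then $H^1(T_C)\to H^1(f^*T_Y)$ is zero, and dually
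\begin{equation}\label{def}
H^0(K\otimes f^*\Omega_Y)\rightarrow H^0(2K)\quad\mbox{is zero.}
\end{equation}
If $Y$ is a surface and $f$ is birational onto its image, with ramification divisor $R_f$, then
\begin{equation}\label{surf}
-K_Y\cdot f_*C\geq 2g-2+\deg R_f .
\end{equation}
Indeed, by the lemma of Arbarello and Cornalba (\cite{AC}, \cite[\S3.B]{HM}), the number of moduli $3g-3$ is at most the number of sections of the normal sheaf modulo torsion. This line bundle is therefore nonspecial, and its degree is $2g-2-K_Y\cdot f_*C-\deg R_f$.

We begin with a form of Terracini's lemma.

\begin{lemma}\label{terr}
Let $Z$ be a general member of an irreducible $\rho$-dimensional family of effective divisors, and suppose $H^0(Q-wZ)\neq0$, where $w\geq1$. Then $h^0(Q-(w-1)Z)\geq h^0(Q-wZ)+\rho$.
\end{lemma}

\begin{proof}
A non-zero section vanishes on finitely many $Z$. So the spaces $H^0(Q-wZ)$ sweep out a subvariety of $H^0(Q)$ of dimension $h^0(Q-wZ)+\rho$. Its general tangent space consists of derivatives of families of such sections, and these vanish on $(w-1)Z$.
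\end{proof}

\begin{lemma}\label{rank2}
Let $(D,E)$ be a general member of an irreducible family, of dimension $\tau-1$, of pairs of disjoint effective divisors for which $\eta=\OO(D-E)$ is constant. Then $h^0(D+E)\geq\tau$. Suppose moreover that $\chi=\chi(D+E)$ satisfies
$$
0<\chi\leq k-2,\qquad 2\tau-\chi\geq k
$$
for some $k\geq3\sqrt g$. Then $\chi(D)>k/2$ or $\chi(E)>k/2$.
\end{lemma}

\begin{proof}
Put $H=D+E$. Let $s_t$ be the rational sections of $\eta$ with divisors $D_t-E_t$, and $s=s_0$. Counting the scalars, they depend on $\tau$ parameters. The derivatives $\psi=\dot s/s$ form a subspace $T\subset H^0(H)$, of dimension $\tau$ because $D$ and $E$ are disjoint. This proves the first assertion.

Set $m=\tau-\chi$. Then $h^1(H)\geq m\geq1$, and we choose $\omega\neq0$ in $H^0(K-H)$. The sequence
\begin{equation}\label{kos}
0\to K-2H\to(K-H-D)\oplus(K-H-E)\to K-H\to0
\end{equation}
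maps $\omega$ to a class in $H^1(K-2H)$, which defines an extension
$$
0\to K-H\to\cV\to H\to0 .
$$
Its coboundary $H^0(H)\to H^0(H)^*$ is, up to sign, the symmetric form $(\psi,\psi')\mapsto\Res_D(\psi\psi'\omega)$, where $\Res_D$ is the sum of the residues at the points of $D$.

The subspace $T$ is isotropic. Indeed, the form $\omega s/s_t$ has all its poles in $D_t$, so its integral over small circles around the points of $D$ is zero. Differentiating twice at $t=0$, we find $\Res_D(2\psi^2\omega-\omega\ddot s/s)=0$, and $\omega\ddot s/s$ is regular along $D$. Thus the coboundary has rank at most $2(h^0(H)-\tau)$, and
$$
h^0(\cV)\geq2\tau-\chi=2m+\chi\geq k .
$$

By (\ref{Petri}), $\cV$ is not stable. As $\deg(K-H)<g-1$, it has a line subbundle $H-F$, with $F$ effective of degree $f\leq\chi$. Let $x=h^1(H-F)$. Then
$$
2x+\chi-f=h^0(H-F)+h^1(H-F)\geq h^0(\cV)\geq2m+\chi .
$$
Hence $f\leq2(x-m)$, and $x\leq\beta$ by (\ref{BN}).

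The extension class dies in $H^1(K-2H+F)$. Twisting (\ref{kos}) by $F$, we see that $K-H-D+F$ or $K-H-E+F$ is effective. By symmetry, suppose it is the first, which equals $K+\eta+F-3D$. Let $\rho$ be the number of parameters on which $D$ depends. After a generically finite base change $F$ varies algebraically, and keeping it fixed costs at most $f$ parameters. Lemma \ref{terr} with $w=3$ gives $x\geq1+\rho-f$. Therefore
$$
h^0(E)\geq\tau-\rho\geq(k-m)-(3x-2m-1)>k-3\beta>\beta .
$$
Lemma \ref{terr} for $K+\eta$ and $w=2$ gives $h^1(E)\geq m+\rho$, so $h^0(E)+h^1(E)\geq\tau+m\geq k$. By (\ref{BN}) we have $h^1(E)\leq\beta$, and $\chi(E)\geq k-2\beta>k/2$.
\end{proof}

A {\em chain} of length $s\geq1$ is a sequence $(D_1,\lambda_1),\dots,(D_s,\lambda_s)$ in which $(D_l,\lambda_l)$ is a relation of $L_{l-1}$, where $L_l=L-2(D_1+\dots+D_l)$. Its {\em degree} is $\sum\deg D_l$.

\begin{prop}\label{chains}
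Suppose that a chain of length $s$, degree $a\leq c$ and dimension $\delta$ satisfies $\delta+s\geq a-n$, with strict inequality if $a=c$. Then $\delta<h^1(L_s)\leq\beta$.
\end{prop}

\begin{proof}
Let $z_l=\deg D_l$, and let $\delta_l$ be the dimension of the $l$-th relation over the preceding ones. Put $t_l=\sum_{i\leq l}(\delta_i+1)$ and $\chi_l=-\chi(L_l)$. Let $k=\kappa$ if $a<c$, and $k=\kappa+2$ if $a=c$. As $t_s=\delta+s$ and $\chi_s=2a-N$, we have $\chi_s\leq k-2$ and $2t_s-\chi_s\geq k$.

By Serre duality, $\lambda_l$ is the polar part of a rational section of $K-L_{l-1}$ with polar divisor $D_l$, determined up to $H^0(K-L_{l-1})$. Let $E_l$ be its divisor of zeros. With the preceding relations fixed, the disjoint pairs $(D_l,E_l)$ have constant difference and depend on $\tau_l-1$ parameters, where $\tau_l=\delta_l+1+h^1(L_{l-1})$. Since $D_l+E_l\sim K-L_l$, Lemma \ref{rank2} gives inductively
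$$
h^1(L_l)\geq\tau_l\geq t_l .
$$
In particular $h^1(L_s)>\delta$, and $h^0(L_s)\geq t_s-\chi_s>0$.

Suppose that $D_l$ imposes $r$ conditions on $H^0(L_{l-1})$. As $h^0(L_{l-1}-D_l)>0$, such divisors cannot contain $r+1$ general points, so they depend on at most $r$ parameters. For given $D_l$, the form $\lambda_l$ depends on at most $z_l-r-1$ parameters. Thus $\delta_l+1\leq z_l$, and $2t_l-\chi_l$ does not increase with $l$. It is therefore at least $k$ for all $l$.

Assume $\chi_s>0$. Since $\chi_0<0$, there is an $l$ with $\chi_{l-1}\leq0<\chi_l$, and Lemma \ref{rank2} applies to $(D_l,E_l)$. However,
$$
\chi(D_l)\leq c-g+1\leq3,\qquad\chi(E_l)=\tfrac12(\chi_{l-1}+\chi_l)<k/2,
$$
a contradiction. So $h^1(L_s)\leq h^0(L_s)$. The sum of these numbers is at least $2t_s-\chi_s\geq k$, and we conclude by (\ref{BN}).
\end{proof}

We call an effective divisor $G$ {\em small} if $\deg G\leq d+\beta$, $h^0(G)\geq2$ and $h^0(G-\xi)>0$. Then $h^0(G)=2$, since $d+\beta<2g/3+2$, and the base divisor of $|G|$ has degree at most $\beta$. The map $C\to\PP^1$ defined by $G$ has no non-trivial factorization, since its degree is less than $2d$.

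\begin{lemma}\label{small}
{\rm(i)} All small divisors have the same moving part $A$.

{\rm(ii)} Let $G=G_0+B$ be small, with $G_0\in|A|$. If $0\leq Z\leq G_0$ and $\deg(G-Z)\geq e$, then $h^0(G+Z)=2$.
\end{lemma}

\begin{proof}
Note that $e>4\beta+8$, because $g\geq34$.

(i) Suppose that $A_1\neq A_2$ are moving parts, of degrees $a_1,a_2$, and let $\sigma=a_1+a_2\leq g+3+2\beta$. Comparing the two expressions of $\xi$, we find disjoint effective divisors $E_1,E_2$, of degrees $b_1,b_2$ not both zero, with
\begin{equation}\label{ab}
A_1+E_2\sim A_2+E_1,\qquad a_1-b_1=a_2-b_2\geq e+\sigma-g-3-2\beta .
\end{equation}
Choose bases $u_1,u_2$ of $H^0(A_1)$ and $v_1,v_2$ of $H^0(A_2)$, and equations $s_i$ of $E_i$. These are the homogeneous coordinates of a map $f$ to the toric threefold $Y=\PP(\OO(1,0)\oplus\OO(0,1))$ over $\PP^1\times\PP^1$. We have $-K_Y\cdot f_*C=2\sigma+b_1+b_2$, and
$$
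h^0(K\otimes f^*\Omega_Y)\geq3g-3-2\sigma-b_1-b_2\geq2e-6\beta-12\geq\sqrt g .
$$
By (\ref{def}), these sections lie in the kernel of $K\otimes f^*\Omega_Y\to2K$, a rank-two bundle of degree $2g-2-2\sigma-b_1-b_2+\deg R_f$. The map to $\PP^1\times\PP^1$ is birational onto its image, so $\deg R_f\leq2\sigma-2g+2$ by (\ref{surf}), and this degree is negative. Hence all the sections lie in one line subbundle $K-\Theta$, and $h^1(\Theta)\geq\sqrt g$. By the Brill-Noether theorem, $\deg\Theta\leq g-1$.

By the Euler sequence of $Y$, the inclusion $\OO(-\Theta)\to f^*\Omega_Y$ is given by sections $p_i$ of $\Theta-A_1$, $q_i$ of $\Theta-A_2$ and $r_i$ of $\Theta-E_i$, not all zero, with
$$
\textstyle\sum p_iu_i=r_2s_2=-\sum q_iv_i=-r_1s_1 .
$$
The vanishing of its composition with $df$ reads $\sum(p_i\,du_i+q_i\,dv_i+r_i\,ds_i)=0$. As $\deg(\Theta-A_i)<d$, we can change the bases so that $p_2=q_2=0$. Then $p_1\neq0$, and the last equation becomes $d\log(u_1s_2/v_1s_1)=0$. So $u_1$ and $v_1$ have a common divisor of zeros of degree $a_1-b_1$. Blow up the corresponding point of $\PP^1\times\PP^1$. Now (\ref{surf}) gives $a_1-b_1\leq2\sigma-2g+2$, and (\ref{ab}) yields $e\leq4\beta+8$, which is false.

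(ii) Let $\varphi$ be a function with polar divisor $G_0$. Put $b=\deg B$ and $D_0=G_0-Z$, so that $\deg D_0\geq e-b$. Suppose $y\in H^0(G+Z)$ is not in $\langle1,\varphi\rangle$. Since $\deg(Z+B)<\deg A$, it is not a rational function of $\varphi$, and so $\varphi,y$ generate the function field. View $y$ as a rational section of $2A=\varphi^*\OO(2)$; its divisor is $\geq D_0-B$. It defines a map to the Hirzebruch surface $\mathbb F_2$, of anticanonical degree at most $4\deg A+2b$. The image has a point of multiplicity at least $e-2b$ off the negative section. Applying (\ref{surf}) to the blow-up of that point, we get $e\leq4\deg G-2g+2\leq4\beta+8$, again a contradiction.
\end{proof}

\section{Cohomology on symmetric products.}

In this Section the curve is arbitrary. A {\em system} $\cG$ consists of quasi-coherent sheaves $\cG_w$ on $C_w$, for $w$ from $0$ up to some bound, together with maps which {\em forget a point}. These are maps on $C\times C_{w-1}$ from the pull-back of $\cG_w$ to the pull-back of $\cG_{w-1}$, and we require that two points can be forgotten in either order. Systems are sheaves on a diagram of schemes, so the usual derived operations apply to them. The bundles $\cE_Q$ form a system. So do the ideals $\OO(-X)$ of the divisors $\sum_{x\in X}(x+C_{w-1})$, for an effective divisor $X$ on $C$. If $Z$ is effective of degree $z$, we write $Z_*\cG$ for the direct image of $\cG$ under the maps $C_{w-z}\to Z+C_{w-z}\subset C_w$.

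Cover $C$ by two affine open sets. For an effective divisor $D$ and a subspace $U\subset H^0(D)$ containing $1$, consider
$$
M(D,U)=\big[\,\check{\mathcal C}^0(K-D)\to\check{\mathcal C}^1(K-D)\to U^*\,\big],
$$
in degrees $0,1,2$. The first two terms are the sheaves of the \v Cech resolution. The last arrow is defined on global sections, by Serre duality.

Given $j$ such complexes, or cones of maps between them, we define a total complex $(M_1\otimes\dots\otimes M_j)(\cG)$. Choose one term in each $M_l$, and suppose $w$ of them are sheaves. Take the sections over $C^w$ of their box product tensored with the pull-back of $\cG_w$, and tensor with the remaining $j-w$ vector spaces. An arrow from a sheaf to a vector space acts after the corresponding point has been forgotten. We write $\bigwedge^jM$ for the sign-isotypic part of $M^{\otimes j}$, with the usual rule of signs.

We call {\em standard} the functors obtained from these by direct summands and termwise split extensions. They are exact in $\cG$. They make sense for families of systems over a base, where they commute with base change and with taking cohomology on the base. They turn a family $Z_*\cG$, with $\cG$ locally free of finite rank, into a perfect complex. By the K\"unneth formula, the value of $M_1\otimes\dots\otimes M_j$ on $\OO(-X)$ is the tensor product of the values of the $M_l$. For $M(D,U)$, this value has cohomology
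\begin{equation}\label{test}
H^0(K-D-X)\ \mbox{ in degree }0,\qquad\big(H^0(D+X)/U\big)^*\ \mbox{ in degree }1 .
\end{equation}

Our main example is $\Pi^j_D=\bigwedge^jM(D,\CC)$. It fits in a triangle
\begin{equation}\label{Pi}
\Pi^j_D(\cG)\to R\Gamma(C_j,\det\cE_{K-D}\otimes\cG_j)\to R\Gamma(C_{j-1},\det\cE_{K-D}\otimes\cG_{j-1})[-1].
\end{equation}
The second map pulls back to $C\times C_{j-1}$, forgets the point, and applies the trace of $H^1(K)$. As $\det\cE_{K-D}$ restricts to $\det\cE_{K-D-Z}$ on $Z+C_{j-z}$, we have
\begin{equation}\label{shift}
H^*\,\Pi^j_D(Z_*\cG)\cong H^*\,\Pi^{j-z}_{D+Z}(\cG).
\end{equation}
Clearly $\tp\Pi^j_D(\cG)\leq j+1$, and $\tp\Pi^0_D(\cG)\leq0$.

\begin{lemma}\label{top}
Let $\cG$ be a system of vector bundles which, over some dense open subset of $C$, is a direct sum of systems $S^t\cE_Q$. Then $\tp\Pi^j_D(\cG)\leq j$.
\end{lemma}

\begin{proof}
We need the second map of (\ref{Pi}) to be onto in degree $j$. Trivialize $Q$ and $\OO(D)$ on a small affine open set. At distinct points $x_l$ of this set, a section of $(S^t\cE_Q)^*$ is a polynomial in variables $y_l$, one for each point. The Serre dual map sends a symmetric $\phi$ in $j-1$ points to $\sum_l\phi(x_1,\dots,\widehat x_l,\dots,x_j)$.

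If $\phi\neq0$, choose a monomial occurring in it, say involving exactly $y_1,\dots,y_v$, and fix general $x_1,\dots,x_v$. Its coefficient is a symmetric regular function of the other points, that is, a non-zero element of $S^{j-1-v}R$, where $R$ is the ring of an affine open subset of $C$. The same coefficient in the image is, up to a non-zero scalar, the product of this element with $1\in R$ in the symmetric algebra of the vector space $R$. It is not zero.
\end{proof}

Let $\cK_Q$ be the Koszul complex of $H^0(Q)\otimes\OO(-1)\to\OO$ on the varieties $P_w(Q)$, placed in degrees $\leq0$. For $i\geq0$, put
$$
\cS^i_Q=\Big[\bigwedge^iH^0(Q)\otimes\OO\to\dots\to H^0(Q)\otimes S^{i-1}\cE_Q\to S^i\cE_Q\Big],
$$
in degrees $-i,\dots,0$. There is a triangle of complexes of systems
\begin{equation}\label{tri}
\cS^i_Q\to R\pi_*\cK_Q(i)\to\cX^i_Q,\qquad\tp\cX^i_Q\leq-i-1 .
\end{equation}
Indeed, for $w\geq1$ the complex $\cX^i_Q$ has the terms $\bigwedge^tH^0(Q)\otimes R^{w-1}\pi_*\OO(i-t)$ in degree $w-1-t$, where $t\geq i+w$. For $w=0$ it is $\bigwedge^iH^0(Q)[i+1]$. Note also that, by induction on $i$, a common upper bound for the numbers $\tp\Psi(\cS^i_Q)$, with $\Psi$ exact, is an upper bound for all $\tp\Psi(S^i\cE_Q)$.

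We shall estimate $\cS^i_Q$ in two ways. The first one serves for large $i$.

\begin{lemma}\label{strat}
Let $\Psi$ be a standard functor in $j$ variables, and $Z$ an effective divisor. Suppose that
$$
\tp\Psi\big((Z+Z_1)_*S^i\cE_{Q-2Z_1}\big)<q_0-\delta
$$
for all $i\geq0$ and all relations $(Z_1,\lambda)$ of $Q$ with $\deg(Z+Z_1)\leq j$, where $\delta$ is the dimension of the relation. Then $\tp\Psi(Z_*R\pi_*\cK_Q(\nu))<q_0$ for all $\nu$.
\end{lemma}

\begin{proof}
Write $P_w=P_w(Q)$. Let $I_z$ be the ideal of the locus where the support of $\lambda$ has degree $\leq z$. These ideals form a system for the maps $C\times P_{w-1}\to P_w$. Let $P_z^\circ\subset P_z$ be the open set where the support has degree $z$; its complement is a divisor $\Delta$.

We first check that $P_z^\circ\times C_{w-z}\to P_w$, $(Z_1,\lambda,Z')\mapsto(Z_1+Z',\lambda)$, is an isomorphism onto the stratum $V(I_z)\setminus V(I_{z-1})$, with conormal bundle $\cE_{Q-2Z_1}\otimes\OO(-1)$ (compare \cite{Be}). It is finite and bijective. Near each point of $Z_1+Z'$, represent $\lambda$ by a polar part $u/v$. Here $v=v_1v'$ is the monic equation of $Z_1+Z'$, and $u=u_1v'$ with $u_1$ prime to $v_1$. A tangent vector $(\dot u,\dot v)$ to the cone over $P_w$ gives the polar part
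$$
(\dot uv_1-u_1\dot v)/v_1^2v' .
$$
This map is onto the polar parts along $2Z_1+Z'$, and its kernel is the tangent space to $C_{w-z}$. The variations of $(u_1,v_1)$ map isomorphically onto the polar parts along $2Z_1$. This proves the assertion. The conormal vectors are the differentials of the functions $\lambda\mapsto\lambda(\phi)$, for local sections $\phi$ of $Q-2Z_1$, so the identification is compatible with forgetting points.

Fix $q\geq q_0$, and put $T(\cG)=H^q\Psi(Z_*R\pi_*(\cG\otimes\cK_Q(\nu)))$. We claim that for $z,t\geq1$ the inverse system $\{T(I_{z-1}^s\cdot\OO/I_z^t)\}_s$ is pro-zero. By the Artin-Rees lemma, the pro-object $\{I_{z-1}^s\cG\}_s$ is exact in the coherent system $\cG$, and depends only on $\cG$ outside $V(I_{z-1})$; it is Deligne's extension by zero \cite{De}. We may therefore replace $\OO/I_z^t$ by the symmetric powers of the conormal bundle, extended over $P_z\times C_{w-z}$ by the same formula, and $I^s_{z-1}$ by $\OO(-s\Delta)$. The inverse system becomes $H^q(P_z,\cA(-s\Delta))$, where $\cA$ is a perfect complex whose fibre at $y=(Z_1,\lambda)$ is
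$$
\cK_Q(\nu)|_y\otimes\Psi\big((Z+Z_1)_*S^i\cE_{Q-2Z_1}\big).
$$
The first factor lies in degrees $\leq0$, and for $y\in P_z^\circ$ it is exact unless $y$ is a relation. So on $P_z^\circ$ each non-zero sheaf $\cH^p(\cA)$ has support of dimension $<q_0-p$. The Grothendieck dual $\mathbb D\cA$ then lies in degrees $>-q_0$ on $P_z^\circ$. The direct limit of the duals of our finite-dimensional spaces is $H^{-q}(P_z^\circ,\mathbb D\cA)=0$, whence the claim.

By the claim, $T(\OO/I_z^t)\to T(\OO/(I_z^t+I_{z-1}^s))$ is injective for large $s$. Thus, if $T(\OO)$ injects into $T(\OO/I_z^t)$, it injects into some $T(\OO/I_{z-1}^s)$. Since $I_j=0$ and $I_0=\OO$, we get $T(\OO)=0$.
\end{proof}

The second estimate serves for small $i$. Choose an effective divisor $Z_\infty$ with $Q+Z_\infty$ nonspecial. Let $\cB$ be the complex of systems, in degrees $-1,0$, whose fibre at $Z$ is $H^0(Q+Z_\infty)\to H^0((Q+Z_\infty)|_{Z+Z_\infty})$. It represents $R\Gamma(Q-Z)[1]$. By the K\"unneth formula,
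\begin{equation}\label{swap}
\cB^{\otimes i}\cong R\Gamma\big(C^i,\,Q^{\boxtimes i}\otimes\OO(-X)\big)[i],
\end{equation}
where $X=x_1+\dots+x_i$ varies over $C^i$. The complex $S^i\cB$ is a direct summand of $\cB^{\otimes i}$, and it is quasi-isomorphic to $\cS^i_Q$ if $Q$ is nonspecial.

We say that $\Psi$ is {\em good up to degree $\mu$} if, whenever $I$ is effective, $\deg I+i\leq\mu$ and $q>0$, the set of $X\in C^i$ with $\tp\Psi(\OO(-I-X))\geq q$ is empty or has codimension at least $q-\deg I$.

\begin{lemma}\label{good}
If the standard functor $\Psi$ is good up to degree $\mu$, and $\deg Z+i\leq\mu$, then $\tp\Psi(Z_*\cS^i_Q)\leq\min\{i,h^1(Q)\}$.
\end{lemma}

\begin{proof}
The subvariety $Z+C_{w-z}$ is the zero scheme of a regular section of the bundle with fibre $H^0(\OO(Z')|_Z)$ at $Z'\in C_w$. The dual of this bundle is filtered by the $\OO(-x)$, $x\in Z$. So $Z_*\OO(-X)$ has a Koszul resolution whose term of degree $-t$ is filtered by systems $\OO(-I-X)$, with $I\leq Z$ of degree $t$. The hypothesis and (\ref{swap}) now give $\tp\Psi(Z_*S^{i'}\cB)\leq0$ for $i'\leq i$.

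The complex $\cB$ surjects onto $H^1(Q)\otimes\OO$, with kernel quasi-isomorphic to $\cS^1_Q$. Hence $\cS^i_Q$ is quasi-isomorphic to the total complex of
$$
S^i\cB\to S^{i-1}\cB\otimes H^1(Q)\to S^{i-2}\cB\otimes\bigwedge^2H^1(Q)\to\cdots,
$$
which has length $\min\{i,h^1(Q)\}$.
\end{proof}

By (\ref{test}), only pencils through $D$ can prevent $\Pi^j_D$ from being good. The next Lemma separates off the contribution of one pencil.

\begin{lemma}\label{pencil}
Let $Z_0$ be effective of degree $m>0$, and let $\varphi\in H^0(D+Z_0)$ generate $\OO(D+Z_0)$ at the points of $Z_0$. There is a triangle $\Psi\to\Pi^j_D\to\Phi$ of standard functors in $j$ variables such that:

{\rm(a)} $\tp\Psi(Z_*\cG)\leq j-\deg Z+2$ for every system $\cG$, and $\tp\Psi(Z_*\cG)\leq0$ if $\deg Z=j$;

{\rm(b)} $\Phi(\OO(-X))$ is exact if $X\not\geq Z_0$, and $\tp\Psi(\OO(-X))\leq m-1$ if $h^0(D+Z_0+X)=2$;

{\rm(c)} $\tp\Phi(S^i\cE_Q)\leq j-m+1$ for all $Q$ and $i$.
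\end{lemma}

\begin{proof}
Let $M'=M(D+Z_0,\langle1,\varphi\rangle)$, and let $M''$ be the cone of the natural map $M'\to M(D,\CC)$. Up to quasi-isomorphism, $M''$ consists of the sheaf $(K-D)|_{Z_0}$ in degree $0$ and a line in degree $1$, joined by $\omega\mapsto\Res_{Z_0}(\varphi\omega)$. Replace $M(D,\CC)$ by the mapping cylinder. Then $\Pi^j_D$ acquires a filtration with quotients $\bigwedge^{j-r}M'\otimes\bigwedge^rM''$. We let $\Psi$ be the part with $r<m$, and $\Phi$ the part with $r\geq m$.

A term with $w$ sheaf factors involves the cohomology of a scheme of dimension $w-\deg Z$. Each of the other $j-w$ factors has degree $1$, except for at most two of degree $2$. This gives (a).

For $r\geq m$, the complex $\bigwedge^rM''(\OO(-X))$ is the Koszul complex, ending in degree $r$, of the form $\Res_{Z_0}(\varphi\,\cdot)$ on the $m$-dimensional space $H^0((K-D-X)|_{Z_0})$. This form vanishes exactly when $X\geq Z_0$. Together with (\ref{test}) for $M'$, this gives (b).

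For (c), fix $r\geq m$. Apply $\bigwedge^rM''$ to a system $\cG$ of vector bundles, keeping the other points as parameters. We obtain a complex of systems $\cH(\cG)$. On $C_v$ its cohomology is that of a complex of vector bundles in degrees $r-m,\dots,r$. The term of degree $r-t$ is the sign part of the direct image of $(K-D)^{\boxtimes t}\otimes\cG_{t+v}$ from $Z_0^t\times C_v$.

For the family $\OO(-X)$ over $C^i$, we get the above Koszul complex twisted by a line bundle. The locus $\{X\geq Z_0\}$ is empty or has codimension $m$, so there is cohomology only in degree $r$, supported in dimension $i-m$. By (\ref{swap}), $\tp\cH(\cB^{\otimes i})\leq r-m$. Hence $\tp\cH(S^i\cE_Q)\leq r-m$ for nonspecial $Q$. The same then holds for all $Q$, since near $Z'\in C_v$ our complex depends only on $Q$ near $Z_0+Z'$.

So $\cH(S^i\cE_Q)$ is a system of vector bundles placed in degree $r-m$. Over $C\setminus Z_0$ it is a sum of systems $S^t\cE_Q$, because there $\cE_Q$ splits into the part coming from $Z_0$ and the rest. Finally, $\bigwedge^{j-r}M'$ is an extension of $\Pi^{j-r}_{D+Z_0}$ by $\Pi^{j-r-1}_{D+Z_0}[-2]$. By Lemma \ref{top}, the top degree is at most $(j-r+1)+(r-m)$.
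\end{proof}

\section{Proof of Theorem \ref{main}.}

We return to the setting of Section 2. Since $h^1(L-A)=h^0(A-\xi)$, the uniqueness of $A$ follows from Lemma \ref{small}(i). The implication from right to left is the Nonvanishing Theorem. It remains to prove that $K_{c-1,1}(C,L)=0$, provided that
\begin{equation}\label{hyp}
\mbox{every small divisor has degree at least }n+2 .
\end{equation}
For $n=d-1$ this is the missing implication. For $n=d-2$ the hypothesis is automatic, and we get the last assertion of the Theorem.

The vanishing will follow from three Lemmas.

\begin{lemma}\label{red}
Suppose that, for every relation $(D,\lambda)$ of $L$, of degree $a\leq c$ and dimension $\delta$, and every $i\geq0$,
\begin{equation}\label{goal}
\tp\Pi^{c-a}_D(S^i\cE_{L-2D})<\kappa-\delta .
\end{equation}
Then $K_{c-1,1}(C,L)=0$.
\end{lemma}

\begin{proof}
If $\deg X=n<d$, then $h^0(X)=1$ and $h^0(K-X)=g-n<c$. By (\ref{test}), $\Pi^c_0(\OO(-X))$ is exact. As $L$ is nonspecial, (\ref{swap}) shows that $\Pi^c_0(\cS^n_L)$ is exact. By (\ref{shift}), Lemma \ref{strat} and (\ref{tri}), we obtain $H^\kappa\Pi^c_0(\cX^n_L)=0$. Thus (\ref{Pi}) gives a surjection
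$$
H^{\kappa-1}(C_c,K_{C_c}\otimes\cX^n_L)\longrightarrow H^{\kappa-2}(C_{c-1},K_{C_{c-1}}\otimes\cX^n_L).
$$

Recall that $N=n+c$. On $C_c$, the complex $\cX^n_L$ is $\det\cE_L^*$ in degree $-n-1$. So the source is dual to $H^0(\det\cE_L)=\bigwedge^cV$. On $C_{c-1}$ it is $\cE_L^*\otimes\det\cE_L^*\to V^*\otimes\det\cE_L^*$, in degrees $-n-2,-n-1$. So the target is dual to the kernel of
$$
V\otimes H^0(C_{c-1},\det\cE_L)\to H^0(C_{c-1},\cE_L\otimes\det\cE_L).
$$
The last space is contained in $H^0(2L)\otimes\bigwedge^{c-2}V$, and the map is the Koszul differential (see \cite[Lemma 1.1]{EL}). Hence the space of Koszul cycles in $\bigwedge^{c-1}V\otimes V$ has dimension at most that of its subspace $\bigwedge^cV$ of boundaries.
\end{proof}

We now fix a relation $(D,\lambda)$ as in Lemma \ref{red}, and put $j=c-a$.

\begin{lemma}\label{ind}
Let $\Psi$ be $\Pi^j_D$ or, if $\delta=0$, a functor $\Psi$ as in Lemma \ref{pencil}. If $\Psi$ is good up to degree $d+\beta-a$, then $\tp\Psi(S^i\cE_{L-2D})<\kappa-\delta$ for all $i$.
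\end{lemma}

\begin{proof}
Put $\varepsilon=1$ in the first case, and $\varepsilon=2$ in the second. Consider a chain starting with $(D,\lambda)$, of length $s$, degree $a'\leq c$ and dimension $\delta'$. Let $Z=D_2+\dots+D_s$ and $Q=L_s$. We prove by descending induction on $a'$ that
$$
\tp\Psi(Z_*S^i\cE_Q)<\kappa-\delta'\quad\mbox{for all }i .
$$
The case $s=1$ is the Lemma. If $a'=c$, the left side is at most $0$, and $\delta'<\kappa$ by Proposition \ref{chains}.

Let $a'<c$. It suffices to prove the bound for the complexes $\cS^i_Q$. We apply Lemma \ref{strat} over the algebraic closure of the field of definition of the chain. A relation of $Q$ prolongs the chain, and dimensions add, so its hypothesis holds with $q_0=\kappa-\delta'$ by induction. From (\ref{tri}) we get
$$
\tp\Psi(Z_*\cS^i_Q)\leq\max\{\kappa-\delta'-1,\ c-a'+\varepsilon-i\}.
$$
This is enough unless $i\leq n-a'+\delta'+\varepsilon$. In that case, either $\delta'+s\geq a'-n$ and Proposition \ref{chains} applies, or else $s=1$, $\varepsilon=2$ and $i=\delta'=0$. Either way, $\delta'\leq\beta-1$ and $\min\{i,h^1(Q)\}\leq\beta$. Then $a'+i\leq n+\beta+1\leq d+\beta$, and Lemma \ref{good} gives $\tp\Psi(Z_*\cS^i_Q)\leq\beta<\kappa-\delta'$.
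\end{proof}

\begin{lemma}\label{last}
Hypothesis {\rm(\ref{hyp})} implies {\rm(\ref{goal})}.
\end{lemma}

\begin{proof}
As in Proposition \ref{chains}, the form $\lambda$ corresponds to an effective divisor $E$, disjoint from $D$, with $D-E\sim\xi$. In particular $a\geq e>2\beta$. If no small divisor contains $D$, then $h^0(D+X)=1$ for $\deg X\leq d+\beta-a$. By (\ref{test}), $\Pi^j_D$ is good up to that degree, and Lemma \ref{ind} applies.

Otherwise, let $A$ be the pencil of Lemma \ref{small}. All but at most $\beta$ points of $D$ lie in one divisor $G_0\in|A|$, which is unique because $a>2\beta$. Let $Z_0$ be the smallest effective divisor with $D+Z_0\geq G_0$, and write $D+Z_0=G_0+B_0$ and $m=\deg Z_0$. This divisor is small, so $a+m\geq n+2$. Moreover,
\begin{equation}\label{only}
\mbox{for }\deg X\leq d+\beta-a,\qquad h^0(D+X)\geq2\ \Longleftrightarrow\ X\geq Z_0 .
\end{equation}

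The divisors $E+Z_0$ and $B_0$ are disjoint, of degrees at most $d+\beta-e$ and $\beta$, and their difference is $A-\xi$. Two different pairs with these properties would give a pencil of degree at most $d+2\beta-e<d$. So the pair is unique, and it is defined over $\CC$, as is $A$. Only $G_0$ can vary, and if $m>0$ it is determined by a point of $Z_0$. Thus $\delta\leq1$, and $\delta=0$ if $m>0$.

If $m=0$, Lemma \ref{top} bounds the left side of (\ref{goal}) by $c-a\leq\kappa-2$, and we are done.

If $m>0$, we apply Lemma \ref{pencil} to a function $\varphi$ with polar divisor $G_0$. Let $\deg X\leq d+\beta-a$. If $X\not\geq Z_0$, then $\tp\Psi(\OO(-X))\leq0$, by part (b) and (\ref{only}). If $X\geq Z_0$, then $D+X$ is small, and $h^0(D+X+Z_0)=2$ by Lemma \ref{small}(ii), so $\tp\Psi(\OO(-X))\leq m-1$. For fixed $I$, the condition $I+X\geq Z_0$ has codimension at least $m-\deg I$. Hence $\Psi$ is good up to degree $d+\beta-a$, and $\tp\Psi(S^i\cE_{L-2D})<\kappa$ by Lemma \ref{ind}. By part (c),
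$$
\tp\Phi(S^i\cE_{L-2D})\leq c-a-m+1\leq\kappa-1 .
$$
These two bounds give (\ref{goal}).
\end{proof}

Lemmas \ref{red} and \ref{last} show that (\ref{hyp}) implies $K_{c-1,1}(C,L)=0$. This completes the proof of Theorem \ref{main}.\hfill$\square$

\begin{rmk}
For an effective divisor $Z$, the group $K_{p,1}(C,L)$ injects into $K_{p,1}(C,L+Z)$. So Theorem \ref{main} gives $K_{p,1}(C,L)=0$ for $p\geq h^0(L)-d+3\sqrt g$, for every $L$ of degree at least $2g+1$. Any such embedding of a generic curve therefore detects the gonality up to an error of $3\sqrt g+1$.
\end{rmk}

\section{How far can the degree be lowered?}

In odd genus, the bound of Theorem \ref{main} cannot be replaced by $2g$. This is a direct consequence of the work of Farkas and Kemeny.

\begin{prop}
A generic curve of genus $g=2k+1\geq5$ carries line bundles $L$ of degree $2g$ which violate {\rm(\ref{gon})}, although $H^1(L-A)=0$ for all $A\in W^1_d(C)$.
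\end{prop}

\begin{proof}
Here $h^0(L)-d=k$. By \cite[Theorem 1.4]{FK1}, in the form recalled in the introduction of \cite{FK2}, we have $K_{k,1}(C,L)\neq0$ exactly when $L-K$ lies in the divisor $C_{k+1}-C_{k-1}$, of dimension $2k$. On the other hand, some $L-A$ is special exactly when $L-K\in W^1_{k+2}(C)-C_k$, a locus of dimension at most $k+1$.
\end{proof}

We leave open the range $2g+1\leq\deg L<2g+3\sqrt g$. The square root comes from the two quadratic inequalities behind (\ref{BN}) and (\ref{Petri}), which exclude excess families of relations only when $\kappa$ is of order $\sqrt g$ or more. To reach degree $2g+1$ in genus $2k+1$ by this method, one would have to understand the curves contracted by the difference map $C_{k+2}\times C_{k-1}\to\mathrm{Pic}^3(C)$.

\end{document}
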